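\documentclass[twoside,reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}

\begin{document}

\title[Magnetic Schr\"odinger operators with bounded potentials]
{A short proof of uniqueness for magnetic Schr\"odinger operators
with bounded potentials in admissible geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krupchyk and Uhlmann proved that, on an admissible manifold, the Cauchy data of a magnetic Schr\"odinger operator with bounded complex potentials determine the magnetic field and the electric potential. We give a short proof of this theorem. Its only input beyond standard facts is the injectivity of the unattenuated geodesic ray transform on simple manifolds. The same arguments also give a short proof of their second theorem, on continuous magnetic potentials in conformally transversally anisotropic geometries.
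\end{abstract}

\maketitle

\section{Introduction and statement of results}

Consider a compact smooth Riemannian manifold $(M,g)$ with smooth boundary and interior $M^0$, where $\dim M=n\ge3$. Functions and forms are complex valued, and $\langle\cdot,\cdot\rangle$ is the bilinear extension of the metric. Given $A\in L^\infty(M,T^*M)$ and $q\in L^\infty(M)$, put $d_A=d+iA$ and, for $u,v\in H^1(M^0)$,
\begin{equation}\label{form}
\begin{aligned}
B_{A,q}(u,v)&=\int_M\big(\langle d_Au,d_{-A}v\rangle+quv\big)\,dV\\
&=\int_M\big(\langle du,dv\rangle+i\langle A,u\,dv-v\,du\rangle
+(\langle A,A\rangle+q)uv\big)\,dV .
\end{aligned}
\end{equation}
The magnetic Schr\"odinger operator $L_{A,q}=d_{\overline A}^*d_A+q$ sends $u$ to the distribution $v\mapsto B_{A,q}(u,v)$ on $M^0$. Its transpose is $L_{-A,q}$. If $L_{A,q}u=0$, then $B_{A,q}(u,v)$ depends on $v$ only through $v|_{\p M}$, and thus defines the magnetic normal derivative $N_Au\in H^{-1/2}(\p M)$. The set of Cauchy data is
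\[
C_{g,A,q}=\{(u|_{\p M},N_Au):u\in H^1(M^0),\ L_{A,q}u=0\}.
\]
For a Lipschitz function $\phi$ we have
\begin{equation}\label{gauge}
d_A(e^{i\phi}u)=e^{i\phi}d_{A+d\phi}u,\qquad
B_{A+d\phi,q}(u,v)=B_{A,q}(e^{i\phi}u,e^{-i\phi}v).
\end{equation}
Hence $C_{g,A+d\phi,q}=C_{g,A,q}$ when $\phi|_{\p M}=0$. The inverse problem is therefore to recover $dA$ and $q$ from $C_{g,A,q}$.

In Euclidean domains, the method of complex geometric optics of \cite{SyU} was applied to this problem in \cite{Sun}, \cite{NSU}, and bounded potentials were reached in \cite{KU14}. It was carried over in \cite{DKSaU}, \cite{DKLS} to the following classes of manifolds.

\begin{defn}
A compact manifold with boundary $(M_0,g_0)$ is simple if its boundary is strictly convex and each map $\exp_x$, $x\in M_0$, is a diffeomorphism from its maximal domain onto $M_0$.
\end{defn}

\begin{defn}
We call $(M,g)$ conformally transversally anisotropic if $M\subset\R\times M_0$ and $g=c(dt^2+g_0)$, where $0<c\in C^\infty(M)$ and $(M_0,g_0)$ is a compact $(n-1)$-dimensional manifold with boundary. We call it admissible if $M_0$ can be taken simple.
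\end{defn}

On admissible manifolds, uniqueness was proved in \cite{DKSaU} for smooth potentials, and in \cite{DKS} for $A=0$ and $q\in L^{n/2}$. Our purpose is to give a simpler proof of the main theorem of Krupchyk and Uhlmann \cite{KU}.

\begin{thm}[\cite{KU}]\label{main}
Suppose that $(M,g)$ is admissible, $A_1,A_2\in L^\infty(M,T^*M)$ and $q_1,q_2\in L^\infty(M)$. Then $C_{g,A_1,q_1}=C_{g,A_2,q_2}$ implies $dA_1=dA_2$ and $q_1=q_2$.
\end{thm}

We are not aware of a proof at this regularity other than the original one. The partial data results \cite{Se}, \cite{SY} require more regular magnetic potentials. Following \cite{OA}, the recent work \cite{CFKU} removes all geometric assumptions, but it requires smooth magnetic potentials and so does not contain Theorem \ref{main}.

The proof uses one result from integral geometry. For a function $f$, a $1$-form $\alpha$ and a unit speed geodesic $\gamma$ defined on $[0,\ell]$, let
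\[
I(f,\alpha)(\gamma)=\int_0^\ell\big(f(\gamma(r))+\alpha(\dot\gamma(r))\big)\,dr .
\]
The maximal geodesics of a simple manifold are parametrized by their initial vectors, and ``almost every geodesic'' refers to this parametrization.

\begin{thm}[\cite{SU}]\label{ray}
Let $D$ be simple, $f\in L^2(D)$ and $\alpha\in L^2(D,T^*D)$. If $I(f,\alpha)(\gamma)=0$ for almost every maximal geodesic $\gamma$, then $f=0$ and $\alpha=dp$ with $p\in H^1_0(D)$.
\end{thm}

This is the $L^2$ version of the classical results going back to \cite{Mu}, \cite{AR}. Functions and $1$-forms are treated separately in \cite{SU}, which suffices because reversing $\gamma$ separates the two terms. We use the theorem only for bounded $f$ and $\alpha$. It is then the case of zero attenuation of \cite[Proposition 5.1]{AY}, the result quoted in \cite{KU}.

As in \cite{DKSaU} and \cite{KU}, we insert complex geometric optics solutions into an integral identity, and our phase and amplitude come from those papers. The simplifications, and their antecedents, are as follows.

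\begin{itemize}
\item The Carleman estimate is proved in \cite{KU} by semiclassical pseudodifferential calculus and G{\aa}rding's inequality. We factor the conjugated Laplacian and integrate by parts once. The devices are known. Convexified weights come from \cite{KSjU}, \cite{DKSjU}, and separation of variables on $\R\times M_0$, for a linear weight, from \cite{KSaU}. Similar arguments on $\R\times\mathbb S^{n-1}$ are used in unique continuation, see \cite{KT} and, for negative norms, \cite[Section 2.2]{Hol}.

\item We solve the transport equation with the rough potential itself. A density argument replaces the estimates for regularized potentials and amplitudes.

\item The unknown exponential in the limiting identity is removed by a Laurent expansion at infinity. This is a whole-plane version of the argument of \cite{DKSjU}, see also \cite{ER}. It needs none of Sard's theorem, the Beurling transform, the Plemelj formula and the holomorphic logarithms used in \cite{KU}.

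\item No attenuated ray transform is needed. The reduction to zero attenuation by Taylor expansion is due to \cite{DKLS}, \cite{Ce}, and appears in \cite[Section 7]{KU} for continuous potentials. We recast it as repeated division by $\p_t$, which applies to bounded forms. It produces the gauge explicitly, so that we neither replace $M$ by a simply connected manifold nor use the Poincar\'e lemma for currents. The same solutions and the same proposition then recover $q$.
\end{itemize}

These arguments also yield the second theorem of \cite{KU}. Call a unit speed geodesic $\gamma:[0,\ell]\to M_0$ non-tangential if it meets $\p M_0$ exactly at its endpoints, and does so transversally.

\begin{thm}[\cite{KU}]\label{second}
Let $(M,g)$ be conformally transversally anisotropic. Assume that whenever $f$ and $\alpha$ are continuous on $M_0$ and $I(f,\alpha)$ vanishes on all non-tangential geodesics, one has $f=0$ and $\alpha=dp$ with $p\in C^1(M_0)$, $p|_{\p M_0}=0$. Let $A_1,A_2\in C(M,T^*M)$ and $q_1,q_2\in L^\infty(M)$ satisfy $C_{g,A_1,q_1}=C_{g,A_2,q_2}$. Then $dA_1=dA_2$. If also $q_1=q_2$, then $A_2=A_1-iF^{-1}dF$ for a nowhere vanishing $F\in C^1(M)$ equal to $1$ on $\p M$.
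\end{thm}

Section \ref{sec2} contains the Carleman estimate and Section \ref{sec3} the special solutions. The proof of Theorem \ref{main} is complete at the end of Section \ref{sec4}. Section \ref{sec5} and Appendix \ref{app} serve only for Theorem \ref{second}.

\section{A Carleman estimate by factorization}\label{sec2}

Let $(M_0,g_0)$ be any compact manifold with boundary, give $\R\times M_0$ the metric $dt^2+g_0$, and let $A$ and $q$ be bounded there. Fix $R\ge1$ and put
\[
\Omega=(-R,R)\times M_0^0 .
\]
We write $\|\cdot\|$ for $L^2$ norms. For real $\tau$ with $|\tau|\ge1$, set
\[
\|v\|_+^2=\|v\|^2+\tau^{-2}\|dv\|^2,
\]
and let $\|\cdot\|_-$ be the corresponding norm on the dual of $H^1_0(\R\times M_0)$.

\begin{prop}\label{carleman}
There is $C>0$ such that, for all large $|\tau|$,
\[
|\tau|\,\|v\|_+\le C\|e^{\tau t}L_{A,q}e^{-\tau t}v\|_-,\qquad v\in C_0^\infty(\Omega).
\]
\end{prop}

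\begin{proof}
Reflecting $t$, we may assume $\tau>0$. Let $K\ge1$ and $\tau\ge2KR$, and put
\[
\varphi=\tau t+Kt^2/2,\qquad m=\varphi'=\tau+Kt .
\]
Thus $|m-\tau|\le\tau/2$ for $|t|\le R$. If $\Lambda\ge0$ is the square root of the Dirichlet realization of $-\Delta_{g_0}$, then
\[
P_0:=e^\varphi(-\Delta)e^{-\varphi}=\Lambda^2-(\p_t-m)^2
=(\Lambda+m-\p_t)(\Lambda-m+\p_t).
\]
Let $w=(\Lambda-m+\p_t)v$, which vanishes for $|t|\ge R$. Since $m'=K$, integration by parts in $t$ gives
\[
\|w\|^2=\|\p_tv\|^2+\|(\Lambda-m)v\|^2+K\|v\|^2 .
\]
Consequently
\begin{equation}\label{first}
\|v\|_+\le\|v\|+\tau^{-1}(\|\p_tv\|+\|\Lambda v\|)
\le3\|v\|+2\tau^{-1}\|w\|\le5K^{-1/2}\|w\|.
\end{equation}

For the other factor, take the Fourier transform in $t$ and expand in eigenfunctions of $\Lambda$. At frequency $\xi$ and eigenvalue $\mu\ge0$, the norm $\|\cdot\|_-$ has the weight $\tau(\tau^2+\mu^2+\xi^2)^{-1/2}$, while $|\mu+\tau-i\xi|^2\ge\tau^2+\mu^2+\xi^2$. Therefore
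\begin{equation}\label{secondfactor}
\|P_0v\|_-\ge\|(\Lambda+\tau-\p_t)w\|_--\|(m-\tau)w\|\ge\tfrac12\tau\|w\|.
\end{equation}

Let $P=e^\varphi L_{A,q}e^{-\varphi}$. By \eqref{form}, the value of $(P-P_0)v$ on a test function $\psi$ is
\begin{equation}\label{lower}
\int\big(i\langle A,v\,d\psi-\psi\,dv+2mv\psi\,dt\rangle
+(\langle A,A\rangle+q)v\psi\big)\,dV .
\end{equation}
Thus $\|(P-P_0)v\|_-\le C_0\tau\|v\|_+$, with $C_0$ independent of $K$ and $\tau$. Fix $K^{1/2}=10(C_0+1)$. Then \eqref{first} and \eqref{secondfactor} give $\|Pv\|_-\ge\tau\|v\|_+$.

Finally, on $[-R,R]$ the factors $e^{\pm Kt^2/2}$ agree with fixed functions in $C_0^\infty(\R)$. Multiplication by these is bounded for $\|\cdot\|_\pm$ uniformly in $\tau$, so we may replace $\varphi$ by $\tau t$.
\end{proof}

For an open set $U\subset\Omega$ and $f\in H^{-1}(U)$, put
\[
\|f\|_{-,U}=\sup\{|f(\psi)|:\psi\in C_0^\infty(U),\ \|\psi\|_+\le1\}.
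\]

\begin{cor}\label{solve}
For large $|\tau|$ and $f\in H^{-1}(U)$, there is $s\in H^1_0(\R\times M_0)$ with
\[
e^{\tau t}L_{A,q}e^{-\tau t}s=f\ \text{ in }U,\qquad
\|s\|_+\le C|\tau|^{-1}\|f\|_{-,U}.
\]
\end{cor}

\begin{proof}
By Proposition \ref{carleman}, the functional $e^{-\tau t}L_{-A,q}e^{\tau t}\psi\mapsto f(\psi)$, $\psi\in C_0^\infty(U)$, is well defined and has norm at most $C|\tau|^{-1}\|f\|_{-,U}$ with respect to $\|\cdot\|_-$. A Hahn--Banach extension is represented by the required $s$.
\end{proof}

\section{Complex geometric optics solutions with bounded amplitudes}\label{sec3}

We first recall the Cauchy transform. Write $z=t+ir$ and $Z=\p_t+i\p_r$. For bounded, compactly supported $F$ on $\C$, set
\[
Z^{-1}F=\frac1{2\pi z}*F .
\]
This function is continuous, and is bounded by $C\|F\|_{L^\infty}$ when the support lies in a fixed disc. By Liouville's theorem, it is the only solution of $Z\Phi=F$ tending to zero at infinity. Mollifying $F$ and passing to the limit, we see that
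\begin{equation}\label{chain}
Z(e^{-i\Phi})=-iFe^{-i\Phi},\qquad \Phi=Z^{-1}F,
\end{equation}
in the sense of distributions.

Now let $M_0$ be simple, and choose a slightly larger simple manifold $D$ with $M_0\subset D^0$. Let $A$ and $q$ be bounded on $\Omega$ and zero elsewhere. Take polar normal coordinates $(r,\theta)$ centered at a point $\omega\in\p D$. Here $\theta$ ranges over an open hemisphere, which we identify with $\R^{n-2}$. In the coordinates $(z,\theta)$, the set $\overline\Omega$ is a compact subset of $\C\times\R^{n-2}$, and $dV=J\,dt\,dr\,d\theta$ with $J$ smooth and positive near $\overline\Omega$.

By the Gauss lemma, $\nabla z=Z$, $\langle dz,dz\rangle=0$ and $\Delta z=J^{-1}ZJ$. Hence
\begin{equation}\label{pencil}
e^{\tau z}L_{A,q}e^{-\tau z}=L_{A,q}+\tau T_A,
\end{equation}
where
\[
T_A=2Z+\Delta z+2iA(Z)=2J^{-1/2}\big(Z+iA(Z)\big)J^{1/2}.
\]
Let $\Phi_A=Z^{-1}(A(Z))$, the transform being taken for each fixed $\theta$. This is a bounded function which depends linearly on $A$.

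\begin{prop}\label{cgo}
Let $b\in C^\infty(\C\times\R^{n-2})$ satisfy $Zb=0$. For large $|\tau|$ there are $v_\tau\in H^1(\Omega)$ such that $L_{A,q}(e^{-\tau z}v_\tau)=0$ in $\Omega$ and, as $|\tau|\to\infty$,
\[
v_\tau\to a:=J^{-1/2}e^{-i\Phi_A}b,\qquad \tau^{-1}dv_\tau\to0\qquad\text{in }L^2(\Omega).
\]
\end{prop}

\begin{proof}
By \eqref{chain}, the function $h=e^{-i\Phi_A}b$ satisfies $Zh=-iA(Z)h\in L^2_{\mathrm{loc}}$. Mollification in $(z,\theta)$ commutes with $Z$. Mollifying $h$, we therefore find for every $\eps>0$ a function $a_\eps\in C^\infty(\overline\Omega)$ with
\[
\|a_\eps-a\|+\|T_Aa_\eps\|\le\eps .
\]
Since $L^2(\Omega)$ is dense in $H^{-1}(\Omega)$, we can write $L_{A,q}a_\eps=f_1+f_2$ with $f_1\in L^2(\Omega)$ and $\|f_2\|_{H^{-1}(\Omega)}\le\eps$. As $\|\psi\|_{H^1}\le|\tau|\,\|\psi\|_+$, it follows that
\[
\|(L_{A,q}+\tau T_A)a_\eps\|_{-,\Omega}\le\|f_1\|+2\eps|\tau| .
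\]

Multiplication by $e^{\pm i\tau r}$ is uniformly bounded for $\|\cdot\|_+$, so Corollary \ref{solve} also holds for the operator \eqref{pencil}. For $|\tau|\ge\tau_\eps$ it gives $s$ such that $\|s\|_+\le C\eps$ and \eqref{pencil} annihilates $v=a_\eps-s$ in $\Omega$. Here $C$ is independent of $\eps$. After increasing $\tau_\eps$, we have $\|v-a\|+|\tau|^{-1}\|dv\|\le C\eps$. It remains to let $\eps=\eps(\tau)$ tend to zero so slowly that $|\tau|\ge\tau_\eps$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec4}

We begin with two statements about moments.

\begin{lem}\label{exp}
Let $F$ be bounded and compactly supported on $\C$, and let $\Phi=Z^{-1}F$. If $\int Fe^{-i\Phi}z^k\,dt\,dr=0$ for all integers $k\ge0$, then $\int Fz^k\,dt\,dr=0$ for all integers $k\ge0$.
\end{lem}

\begin{proof}
For any bounded $h$ of compact support and large $|\zeta|$,
\begin{equation}\label{laurent}
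(Z^{-1}h)(\zeta)=\frac1{2\pi}\sum_{k\ge0}\zeta^{-k-1}\int hz^k\,dt\,dr .
\end{equation}
By \eqref{chain}, $e^{-i\Phi}-1=-iZ^{-1}(Fe^{-i\Phi})$. The hypothesis thus says that $e^{-i\Phi}=1$ outside a disc. Since $\Phi$ is continuous and tends to zero at infinity, $\Phi=0$ there. Now apply \eqref{laurent} to $F$.
\end{proof}

Given a $1$-form $\beta$ on $\R\times D$ and a unit speed geodesic $\gamma:[0,\ell]\to D$, put
\[
\beta_\gamma(t+ir)=\beta_{(t,\gamma(r))}\big(\p_t+i\dot\gamma(r)\big),\qquad 0\le r\le\ell,
\]
and extend $\beta_\gamma$ by zero to $\C$. Polar coordinates and Fubini's theorem show that, for $\beta\in L^\infty$, this is a well defined element of $L^\infty(\C)$ for almost every maximal $\gamma$.

\begin{prop}\label{moments}
Let $\beta$ be a bounded $1$-form on $\R\times D$, vanishing for $|t|\ge R$, such that for almost every maximal geodesic $\gamma$,
\begin{equation}\label{mom}
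\int\beta_\gamma z^k\,dt\,dr=0,\qquad k=0,1,2,\dots
\end{equation}
Write $\beta=f\,dt+\alpha$, where $\alpha(\p_t)=0$. Then the function $\phi(t,x)=\int_{-\infty}^tf(t',x)\,dt'$ is Lipschitz, vanishes for $|t|\ge R$, and satisfies $d\phi=\beta$.
\end{prop}

\begin{proof}
Let $\mathcal K$ be the vector space of all forms satisfying the hypotheses. The case $k=0$ of \eqref{mom} and Theorem \ref{ray} give
\begin{equation}\label{zero}
\int f\,dt=0,\qquad\int\alpha\,dt=dp,\qquad p|_{\p D}=0 .
\end{equation}
Here $p$ is Lipschitz, because $dp$ is bounded. Choose $\chi\in C_0^\infty((-R,R))$ with $\int\chi\,dt=1$. For almost every $\gamma$ we have $(d(\chi p))_\gamma=Z\big(\chi(t)p(\gamma(r))\big)$, and $Zz^k=0$. Integration by parts shows that $d(\chi p)\in\mathcal K$.

By \eqref{zero}, all coefficients of $\beta-d(\chi p)$ have zero integral in $t$. Hence
\[
\beta-d(\chi p)=\p_t\beta_1,
\]
where $\beta_1$ is bounded and vanishes for $|t|\ge R$. Moreover $\beta_1\in\mathcal K$, since
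\[
(k+1)\int(\beta_1)_\gamma z^k\,dt\,dr=-\int(\p_t\beta_1)_\gamma z^{k+1}\,dt\,dr=0 .
\]
We can therefore repeat the construction, and obtain $\beta_j\in\mathcal K$ with
\[
d\beta=\p_t\,d\beta_1=\p_t^2\,d\beta_2=\cdots .
\]
Testing a coefficient of $d\beta$ in the variable $x$ thus gives a compactly supported distribution in $t$ which annihilates all polynomials, and so vanishes.

We conclude that $d\beta=0$, and in particular $\p_t\alpha=d_xf$. Then $\beta-d\phi=\alpha-d_x\phi$ is independent of $t$ and vanishes for $t<-R$, so $d\phi=\beta$. Finally, $\phi$ is Lipschitz because $\beta$ is bounded, and $\phi=0$ for $t\ge R$ by \eqref{zero}.
\end{proof}

\subsection*{Reduction to a product metric}
Let $\hat g=dt^2+g_0$, $\kappa=c^{(n-2)/4}$ and $\hat q=cq+\kappa^{-1}\Delta_{\hat g}\kappa$. Green's formula gives
\[
B^{\hat g}_{A,\hat q}(\kappa u,\kappa v)=B^g_{A,q}(u,v)
+\int_{\p M}\kappa(\p_\nu\kappa)uv\,dS,
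\]
with $\nu$ and $dS$ taken for $\hat g$. The boundary term does not involve $A$ or $q$, so equality of the Cauchy data is preserved. Since $\hat q_1-\hat q_2=c(q_1-q_2)$, we may assume that $c=1$. Choose $R$ with $M\subset(-R,R)\times M_0$, and extend the potentials by zero.

\subsection*{The integral identity}
Write $B_j=B_{A_j,q_j}$ and $\tilde A=A_1-A_2$. Suppose that $u_1,u_2\in H^1(M^0)$ satisfy
\begin{equation}\label{equations}
L_{A_1,q_1}u_1=0,\qquad L_{-A_2,q_2}u_2=0 .
\end{equation}
Let $\tilde u$ solve $L_{A_2,q_2}\tilde u=0$ with the same Cauchy data as $u_1$. Then $\tilde u-u_1\in H^1_0(M^0)$, and so $B_1(u_1,u_2)=B_2(\tilde u,u_2)=B_2(u_1,u_2)$. That is,
\begin{equation}\label{identity}
\int_M\big(i\langle\tilde A,u_1du_2-u_2du_1\rangle+Qu_1u_2\big)\,dV=0,
\end{equation}
where $Q=\langle A_1,A_1\rangle-\langle A_2,A_2\rangle+q_1-q_2$ is bounded.

\subsection*{The magnetic field}
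Fix $\omega\in\p D$ and $b=z^k\eta(\theta)$, with $\eta$ smooth. Proposition \ref{cgo}, applied to $(A_1,q_1,\tau,b)$ and to $(-A_2,q_2,-\tau,1)$, gives solutions $u_1=e^{-\tau z}v_1$ and $u_2=e^{\tau z}v_2$ of \eqref{equations} in all of $\Omega$. With $\Phi=\Phi_{\tilde A}$, they satisfy
\begin{equation}\label{limits}
u_1u_2\to J^{-1}e^{-i\Phi}b,\qquad
\tau^{-1}(u_1du_2-u_2du_1)\to2J^{-1}e^{-i\Phi}b\,dz
\end{equation}
in $L^1(\Omega)$ as $\tau\to\infty$. Dividing \eqref{identity} by $\tau$, we get in the limit
\[
\int\tilde A(Z)e^{-i\Phi}z^k\eta(\theta)\,dt\,dr\,d\theta=0 .
\]
As $\eta$ and $k$ are arbitrary, Lemma \ref{exp} applies to $\tilde A(Z)(\cdot,\theta)$ for almost every $\theta$. As $\omega$ is arbitrary, $\tilde A$ satisfies \eqref{mom}. Proposition \ref{moments} now gives
\[
\tilde A=d\phi,
\]
and hence $dA_1=dA_2$. The formula for $\phi$ shows that it vanishes outside $\Omega$. In particular $\Phi=Z^{-1}Z\phi=\phi$ almost everywhere.

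\subsection*{The electric potential}
Keep the same $u_1,u_2$, and let the forms $B_j$ now be integrated over $\Omega$. Their integrands agree outside $M$, so we still have $B_1(u_1,u_2)=B_2(u_1,u_2)$. Since $(e^{i\phi}-1)u_j\in H^1_0(\Omega)$, the equations \eqref{equations} turn this into
\[
B_1(u_1,e^{i\phi}u_2)=B_2(e^{i\phi}u_1,u_2).
\]
By \eqref{gauge}, the derivative term on each side is $\int e^{i\phi}\langle d_{A_1}u_1,d_{-A_2}u_2\rangle\,dV$. Therefore $\int(q_1-q_2)e^{i\phi}u_1u_2\,dV=0$, and \eqref{limits} yields
\[
\int(q_1-q_2)z^k\eta(\theta)\,dt\,dr\,d\theta=0 .
\]
Thus the $1$-form $(q_1-q_2)\,dt$ also satisfies \eqref{mom}. Its primitive from Proposition \ref{moments} is independent of $x\in D$ and vanishes for $x\notin M_0$. It is therefore zero, so $q_1=q_2$. Theorem \ref{main} is proved. \qed

\section{Gaussian beams and the proof of Theorem \ref{second}}\label{sec5}

The reduction to $c=1$ and the identity \eqref{identity} did not use simplicity, and we keep them. By Proposition \ref{boundary}, the tangential part of $\tilde A$ vanishes on $\p M$. Any continuous function on $\p M$ is the normal derivative of a $C^1$ function vanishing on $\p M$, see \cite[Theorem 1.3.3]{Ho}. By \eqref{gauge}, we may thus assume that $\tilde A=0$ on $\p M$.

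Embed $M_0$ in a closed manifold $\hat M_0$ of the same dimension. On $\R\times\hat M_0$, extend $A_1$ continuously with compact support, and extend $\tilde A$, $q_1$, $q_2$ by zero. Then $A_2=A_1-\tilde A$ is continuous as well.

\subsection*{The beam}
Let $\gamma:[0,\ell]\to M_0$ be non-tangential. Prolong it to $[-2\delta,\ell+2\delta]$, with the added parts outside $M_0$. Fermi coordinates define a local diffeomorphism $\pi$ into $\hat M_0$ from a neighborhood of a thin tube
\[
N=\{(r,y)\in\R\times\R^{n-2}:-2\delta\le r\le\ell+2\delta,\ |y|\le\delta'\},
\]
such that $\pi(r,0)=\gamma(r)$ and $-\delta<r<\ell+\delta$ on $\pi^{-1}(M_0)$. We pull back the metric and the potentials by $\pi$. The metric on $N$ is Euclidean up to $O(|y|^2)$.

The classical Gaussian beam construction (\cite{KKL}, \cite[Section 3]{DKLS}) provides a phase $\Theta=r+\frac12H(r)y\cdot y$, with $H$ smooth and symmetric, such that
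\[
\Im H>0,\qquad\langle d\Theta,d\Theta\rangle=1+O(|y|^3),\qquad
(\log\det\Im H)'=-2\Re\tr H .
\]
Take a cutoff $\chi$ supported in $|y|<\delta'$ and equal to $1$ near $0$, and put
\[
G=c_0\tau^{(n-2)/4}\chi(y)\exp\Big(i\tau\Theta-\frac12\int_0^r\tr H\Big),\qquad\tau\to+\infty .
\]
We have $\Delta_{g_0}\Theta=\tr H+O(|y|)$ and $\||y|^jG\|=O(\tau^{-j/2})$. Hence, for a suitable constant $c_0$,
\begin{equation}\label{beam}
\|(\Delta_{g_0}+\tau^2)G\|+\|dG-i\tau G\,dr\|=O(\tau^{1/2}),\qquad
|G|^2dV_{g_0}\rightharpoonup dr\otimes\delta_{y=0}.
\end{equation}

For $x\in M_0$ define $\pi_*w(t,x)=\sum_{\pi(p)=x}w(t,p)$, and similarly for forms. The number of terms is bounded, and on multiples of $G$ the map $\pi_*$ commutes with our differential operators. For a bounded function $a_1$ and a bounded function or form $a_2$,
\begin{equation}\label{cross}
\pi_*(a_1\overline G)\,\pi_*(a_2G)-\pi_*(a_1a_2|G|^2)\to0\quad\text{in }L^1(\Omega).
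\end{equation}
Indeed, the self-intersections of $\gamma$ are transversal, hence finite in number. Outside a neighborhood $V$ of them, every cross term has a factor evaluated at a fixed positive distance from $y=0$, and is exponentially small. Over $V$, the cross terms contribute at most $C\int_{\pi^{-1}(V)}|G|^2dV_{g_0}$. By \eqref{beam}, the upper limit of this quantity is arbitrarily small when $V$ is small.

\subsection*{The solutions}
Let $A$ be continuous with compact support. Choose $\sigma\in C_0^\infty((-2\delta,\ell+2\delta))$ equal to $1$ on $[-\delta,\ell+\delta]$, form $A_\gamma$ along the prolonged geodesic, and set
\[
\Phi_A=Z^{-1}(\sigma(r)A_\gamma),\qquad a=e^{-i\Phi_A}z^k .
\]
We claim that $L_{A,q}u=0$ has solutions $u=e^{-\tau t}v\in H^1(\Omega)$ with
\begin{equation}\label{beamsol}
v=\pi_*(a\overline G)+o(1),\qquad
\tau^{-1}dv=-i\pi_*(a\overline G\,dr)+o(1)\qquad\text{in }L^2(\Omega).
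\end{equation}

Take a smooth $A'$ with $\|A-A'\|_{L^\infty}\le\eps$. The corresponding amplitude $a'$ is smooth, and $|a'-a|\le C\eps$ on $[-R,R]\times N$. Over $\Omega$, \eqref{beam} gives
\[
e^{\tau t}L_{A',q}e^{-\tau t}(a'\overline G)
=2\tau\overline G\,(Z+iA'_\gamma)a'+O_{L^2}(\tau^{1/2})=O_{L^2}(\tau^{1/2}),
\]
with constants depending on $\eps$. Using \eqref{lower} with $m=\tau$ to pass from $A'$ to $A$, we obtain for $\tau\ge\tau_\eps$
\[
\|e^{\tau t}L_{A,q}e^{-\tau t}\pi_*(a'\overline G)\|_{-,\Omega}\le C\eps\tau,
\]
with $C$ independent of $\eps$. Corollary \ref{solve} removes this error by a correction with $\|s\|_+\le C\eps$. Letting $\eps\to0$ slowly proves \eqref{beamsol}. The argument is unchanged if $(\tau,\overline G)$ is replaced by $(-\tau,G)$.

\subsection*{The magnetic field}
Let $u_1$ be this solution for $(A_1,q_1)$. Let $u_2$ be the solution for $(-A_2,q_2)$, with $k=0$ and with $(-\tau,G)$. By \eqref{cross}, with $\Phi=Z^{-1}\tilde A_\gamma$,
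\[
\tau^{-1}(u_1du_2-u_2du_1)=2\pi_*\big(e^{-i\Phi}z^k|G|^2dz\big)+o(1)\quad\text{in }L^1(\Omega),
\]
while $u_1u_2$ is bounded in $L^1(\Omega)$. Since $\tilde A$ is continuous, \eqref{identity} and \eqref{beam} give $\int\tilde A_\gamma e^{-i\Phi}z^k\,dt\,dr=0$. By Lemma \ref{exp}, $\tilde A$ satisfies \eqref{mom} for every non-tangential $\gamma$.

The proof of Proposition \ref{moments} applies to continuous forms on $\R\times M_0$ and non-tangential geodesics, with the assumption of Theorem \ref{second} in place of Theorem \ref{ray}. Indeed, $p$ is then $C^1$, so every $\beta_j$ is continuous. We get $\tilde A=d\phi$ with $\phi\in C^1(\R\times M_0)$, and so $dA_1=dA_2$.

\subsection*{The gauge}
Let $q_1=q_2=q$. Since $\tilde A$ is exact, only the boundary values of $\phi$ remain to be considered. We use unique continuation, as in \cite{GT}, \cite{Ce}, \cite{KU}, in the following form \cite[Theorem 1.1]{KT}: for a smooth metric and bounded $A$, $q$, an $H^1$ solution of $L_{A,q}u=0$ on a connected open set vanishes if it vanishes on a nonempty open subset.

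We may assume that $M$ is connected. The function $\phi$ is locally constant on $\p M$. Subtracting a constant, we make it zero on one component $\Gamma$ of $\p M$. Let $L_{A_1,q}u=0$, and let $\tilde u$ solve $L_{A_2,q}\tilde u=0$ with the same Cauchy data. By \eqref{gauge}, $e^{i\phi}u-\tilde u$ is annihilated by $L_{A_2,q}$ and has zero Cauchy data on $\Gamma$. Its extension by zero across $\Gamma$ is a solution, so $e^{i\phi}u=\tilde u$ in $M$.

Thus $(e^{i\phi}-1)u=0$ on $\p M$. By Proposition \ref{boundary}, $u$ can be chosen with nonzero trace on any given boundary component. Hence $e^{i\phi}=1$ on $\p M$, and $F=e^{-i\phi}$ has the required properties. \qed

\appendix

\section{Boundary values of a continuous magnetic potential}\label{app}

We use oscillating solutions and Hardy's inequality, following \cite{BS} and \cite[Appendix A]{KU}. Keeping the cutoff fixed shortens the argument.

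\begin{prop}\label{boundary}
Under the assumptions of Theorem \ref{second}, with $c=1$, the form $\tilde A$ annihilates all vectors tangent to $\p M$. Moreover, for each component of $\p M$, some solution of $L_{A_1,q_1}u=0$ in $H^1(M^0)$ has nonzero trace there.
\end{prop}

\begin{proof}
Take boundary normal coordinates $(y,x_n)$, a real cutoff $\chi$ supported in the chart, and $0\ne\xi\in\R^{n-1}$. Let $|\xi|_y$ be the length of $\xi\cdot dy$ at $(y,0)$, and put
\[
\rho=i\xi\cdot y-x_n|\xi|_y,\qquad w=\lambda^{1/2}\chi e^{\lambda\rho},\qquad\lambda\to\infty .
\]
Since $\langle d\rho,d\rho\rangle=O(x_n)$, there is $c_1>0$ such that
\[
\lambda|w|+|dw|\le C\lambda^{3/2}e^{-c_1\lambda x_n},\qquad
|\Delta w|\le C\lambda^{3/2}(1+\lambda x_n)e^{-c_1\lambda x_n}.
\]
Thus $w$, $x_n\,dw$ and $x_n\Delta w$ are bounded in $L^2(M)$. By Hardy's inequality,
\[
\|\psi/\operatorname{dist}(\cdot,\p M)\|\le C\|\psi\|_{H^1},\qquad\psi\in C_0^\infty(M^0),
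\]
the distributions $L_{A_1,q_1}w$ and $L_{-A_2,q_2}\overline w$ are bounded in $H^{-1}(M^0)$. Corollary \ref{solve}, with $U=M^0$ and one fixed $\tau$, gives solutions $u_1=w+s_1$ and $u_2=\overline w+s_2$ of \eqref{equations} with $s_j$ bounded in $H^1(M^0)$. As $\|w\|_{L^2(\p M)}=\lambda^{1/2}\|\chi\|_{L^2(\p M)}$, the second assertion follows.

The trace theorem on the hypersurfaces $x_n=\text{const}$ gives
\[
\lambda^{-1}\int|s_j|\,|dw|\,dV\le C\lambda^{1/2}\int_0^\infty e^{-c_1\lambda x_n}dx_n\to0 .
\]
The other terms of \eqref{identity} that contain $s_1$, $s_2$ or $Q$ are bounded. Also $w\,d\overline w-\overline w\,dw=-2i\lambda|w|^2\,\xi\cdot dy$. Dividing \eqref{identity} by $\lambda$ and passing to the limit, we find
\[
\int_{\p M}\langle\tilde A,\xi\cdot dy\rangle\,\chi^2|\xi|_y^{-1}\,dS=0 .
\]
Since $\chi$ and $\xi$ are arbitrary, the first assertion follows.
\end{proof}

\begin{thebibliography}{99}

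\bibitem{AR} Yu. E. Anikonov, V. G. Romanov, \emph{On uniqueness of determination of a form of first degree by its integrals along geodesics}, J. Inverse Ill-Posed Probl. \textbf{5} (1997).

\bibitem{AY} Y. M. Assylbekov, Y. Yang, \emph{Determining the first order perturbation of a polyharmonic operator on admissible manifolds}, J. Differential Equations \textbf{262} (2017).

\bibitem{BS} R. Brown, M. Salo, \emph{Identifiability at the boundary for first-order terms}, Appl. Anal. \textbf{85} (2006).

\bibitem{CFKU} C. I. C\^arstea, A. Feizmohammadi, K. Krupchyk, G. Uhlmann, \emph{The anisotropic Calder\'on problem and its linearizations from local boundary measurements}, arXiv:2612.32591.

\bibitem{Ce} M. Ceki\'c, \emph{The Calder\'on problem for connections}, Comm. Partial Differential Equations \textbf{42} (2017).

\bibitem{DKS} D. Dos Santos Ferreira, C. Kenig, M. Salo, \emph{Determining an unbounded potential from Cauchy data in admissible geometries}, Comm. Partial Differential Equations \textbf{38} (2013).

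\bibitem{DKSaU} D. Dos Santos Ferreira, C. Kenig, M. Salo, G. Uhlmann, \emph{Limiting Carleman weights and anisotropic inverse problems}, Invent. Math. \textbf{178} (2009).

\bibitem{DKSjU} D. Dos Santos Ferreira, C. Kenig, J. Sj\"ostrand, G. Uhlmann, \emph{Determining a magnetic Schr\"odinger operator from partial Cauchy data}, Comm. Math. Phys. \textbf{271} (2007).

\bibitem{DKLS} D. Dos Santos Ferreira, Y. Kurylev, M. Lassas, M. Salo, \emph{The Calder\'on problem in transversally anisotropic geometries}, J. Eur. Math. Soc. \textbf{18} (2016).

\bibitem{ER} G. Eskin, J. Ralston, \emph{Inverse scattering problem for the Schr\"odinger equation with magnetic potential at a fixed energy}, Comm. Math. Phys. \textbf{173} (1995).

\bibitem{GT} C. Guillarmou, L. Tzou, \emph{Identification of a connection from Cauchy data on a Riemann surface with boundary}, Geom. Funct. Anal. \textbf{21} (2011).

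\bibitem{Ho} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, 2nd ed., Springer, 1990.

\bibitem{KKL} A. Katchalov, Y. Kurylev, M. Lassas, \emph{Inverse boundary spectral problems}, Chapman \& Hall/CRC, 2001.

\bibitem{KSaU} C. Kenig, M. Salo, G. Uhlmann, \emph{Inverse problems for the anisotropic Maxwell equations}, Duke Math. J. \textbf{157} (2011).

\bibitem{KSjU} C. Kenig, J. Sj\"ostrand, G. Uhlmann, \emph{The Calder\'on problem with partial data}, Ann. of Math. \textbf{165} (2007).

\bibitem{KT} H. Koch, D. Tataru, \emph{Carleman estimates and unique continuation for second-order elliptic equations with nonsmooth coefficients}, Comm. Pure Appl. Math. \textbf{54} (2001).

\bibitem{KU14} K. Krupchyk, G. Uhlmann, \emph{Uniqueness in an inverse boundary problem for a magnetic Schr\"odinger operator with a bounded magnetic potential}, Comm. Math. Phys. \textbf{327} (2014).

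\bibitem{KU} K. Krupchyk, G. Uhlmann, \emph{Inverse problems for magnetic Schr\"odinger operators in transversally anisotropic geometries}, Comm. Math. Phys. \textbf{361} (2018), arXiv:1702.07974.

\bibitem{Mu} R. G. Mukhometov, \emph{The reconstruction problem of a two-dimensional Riemannian metric, and integral geometry}, Dokl. Akad. Nauk SSSR \textbf{232} (1977).

\bibitem{NSU} G. Nakamura, Z. Sun, G. Uhlmann, \emph{Global identifiability for an inverse problem for the Schr\"odinger equation in a magnetic field}, Math. Ann. \textbf{303} (1995).

\bibitem{OA} OpenAI, \emph{Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch}, preprint, 2026, github.com/openai/math.

\bibitem{Se} S. Selim, \emph{Partial data inverse problems for magnetic Schr\"odinger operators with potentials of low regularity}, arXiv:2210.06595.

\bibitem{SY} S. Selim, L. Yan, \emph{Partial data inverse problems for magnetic Schr\"odinger operators on conformally transversally anisotropic manifolds}, arXiv:2302.05107.

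\bibitem{SU} P. Stefanov, G. Uhlmann, \emph{Stability estimates for the X-ray transform of tensor fields and boundary rigidity}, Duke Math. J. \textbf{123} (2004), 445--467.

\bibitem{Sun} Z. Sun, \emph{An inverse boundary value problem for Schr\"odinger operators with vector potentials}, Trans. Amer. Math. Soc. \textbf{338} (1993).

\bibitem{SyU} J. Sylvester, G. Uhlmann, \emph{A global uniqueness theorem for an inverse boundary value problem}, Ann. of Math. \textbf{125} (1987).

\bibitem{Hol} \emph{Boundary measurements and unique continuation for scalar H\"older conductivities}, preprint, arXiv:2612.10207.

\end{thebibliography}

\end{document}
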